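\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemm}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newenvironment{proo}{\noindent{\bf Proof:}}{\ $\Box$\par\bigskip}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rng}{\operatorname{rng}}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Separating the Identities of the Cardinals $\aleph_m$\\
Without Historical Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Give each pair of elements of an uncountable cardinal $\kappa$ one of
countably many colors. Above the continuum some infinite set is
monochromatic, by the Erd\H{o}s--Rado theorem, whereas up to the
continuum even monochromatic triangles can be avoided. Certain finite
patterns of equalities between colors appear all the same. Patterns of
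this kind are called identities, and $\I(\kappa)$ is the set of those
that appear under every coloring. Our subject is the growth of
$\I(\kappa)$ as $\kappa$ runs through $\aleph_1,\aleph_2,\ldots$.

Identities came out of Shelah's work on two cardinal models; see
\cite{Sh1} for $\aleph_1$ and \cite{Sh2} for $\aleph_\omega$. For the
cardinals in between, Gilchrist and Shelah \cite{GS1} proved the
consistency of $\I(\aleph_m)\subsetneq\I(\aleph_{m+1})$, $m\geq 1$.
They showed that the identity $I_m$ of the binary tree with $2^{m+1}$
leaves always belongs to $\I(\aleph_{m+1})$, and that over any ground
model a c.c.c.\ forcing removes it from $\I(\aleph_m)$. We give a
simpler proof of this result, with one partial order serving for all
$m$ at once.

The argument of \cite{GS1} uses historical forcing \cite{SS}. A model
with many definable well orderings is built, conditions are generated
in stages by extensions and amalgamations regulated by that model, and
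a copy of $I_m$ is traced back through the stages. Here there is no
model, no history and no amalgamation construction. A condition is any
finite set of colored edges that avoids one kind of configuration. An
edge is added by giving it an unused color, and in the proof of the
chain condition two conditions are combined by taking their union.

What is new is this choice of partial order. The configurations
themselves are the special sequences of \cite{GS1} with one edge
removed. From that paper we also take the idea of finding them by
repeatedly choosing a largest point, the observation that only their
last two points can lie on opposite sides of a $\Delta$-system, and the
counting argument of Section 5. The recursion in Section 4 goes back to
Kuratowski \cite{Kur}. Komj\'ath and Shelah \cite{KS} used it to set up
a historical forcing for a different problem. Forcing with all finite
colorings that obey a local requirement is a familiar method; see
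\cite[Section 2]{GMS} for an instance on $\omega_1$.

After the definitions in Section 2, we introduce the partial order in
Section 3, omit $I_m$ at $\aleph_m$ in Section 4, and induce it at
$\aleph_{m+1}$ in Section 5. We assume only the $\Delta$-system lemma
and the basic theory of forcing, including the preservation of
cardinals by c.c.c.\ partial orders \cite{Kun}.

\section{Preliminaries}

The elements of $[X]^2$ are called {\em edges}. A {\em coloring} of $X$
is a function from $[X]^2$ to $\omega$, and a {\em partial coloring} of
$X$ is a function from a subset of $[X]^2$ to $\omega$. Finite sets
count as countable.

\begin{defi}
An {\em identity} is a pair $I=\langle A,E\rangle$, taken up to
isomorphism, where $A$ is a nonempty finite set and $E$ is an
equivalence relation on $[A]^2$. Let $p$ be a partial coloring of $X$.
A set $B\subseteq X$ is a {\em copy} of $I$ in $p$ if
$[B]^2\subseteq\dom(p)$ and some bijection from $A$ to $B$ sends
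$E$-equivalent edges to edges of equal color. We write
$I\in\I(\kappa)$ if every coloring of a set of size $\kappa$ has a copy
of $I$.
\end{defi}

Inequivalent edges are allowed to receive the same color. Restricting
colorings shows that $\I(\kappa)\subseteq\I(\lambda)$ when
$\kappa\leq\lambda$.

\begin{defi}
The {\em sum} $J+K$ of two identities is the identity on the disjoint
union of their underlying sets whose classes are those of $J$, those of
$K$, and one further class consisting of all edges between the two
sets. Let $I_0$ be the identity on two points, and let
$I_m=I_{m-1}+I_{m-1}$ for $m\geq 1$.
\end{defi}

Thus a copy of $J+K$ is a disjoint union of a copy of $J$ and a copy of
$K$ in which all edges between the two parts have one color. Unwinding
the recursion gives the description of $I_m$ used in \cite{GS1}: the
points are the elements of ${}^{m+1}2$, and two pairs are equivalent
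when they have the same longest common initial segment.

\begin{defi}
Let $p$ be a partial coloring of $X$ and $m<\omega$. An {\em $m$-comb}
of $p$ is a sequence $\langle a_0,\ldots,a_{m+1}\rangle$ of distinct
points of $X$ such that, for each $i<m$, the edges $\{a_i,a_j\}$ with
$i<j\leq m+1$ belong to $\dom(p)$ and have a common color, which may
depend on $i$. These edges, for $i<m$, are the {\em edges of the comb}.
\end{defi}

We need two evident properties of combs.
\begin{itemize}
\item[(C1)] Every edge of a comb has the same color as another edge of
the comb.
\item[(C2)] Every pair of points of an $m$-comb, except
$\{a_m,a_{m+1}\}$, is an edge of the comb.
\end{itemize}

\section{The Partial Order}

In this section $F$ is an arbitrary function assigning a countable
subset of $\omega_\omega$ to each nonempty finite sequence from
$\omega_\omega$.

\begin{defi}
An $m$-comb $\langle a_0,\ldots,a_{m+1}\rangle$ is {\em bad} if
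$m\geq 1$ and $a_m\in F(a_0,\ldots,a_{m-1})$. Let $\PP_F$ be the set of
finite partial colorings of $\omega_\omega$ that have no bad comb,
ordered by reverse inclusion.
\end{defi}

The empty function is a condition.

\begin{lemm}\label{dense}
For each $e\in[\omega_\omega]^2$, the conditions $p$ with
$e\in\dom(p)$ are dense in $\PP_F$.
\end{lemm}

\begin{proo}
If $e\notin\dom(p)$, give $e$ a color outside $\rng(p)$. By (C1), $e$
is not an edge of any comb, so no new comb has been created.
\end{proo}

\begin{lemm}\label{ccc}
$\PP_F$ satisfies the countable chain condition.
\end{lemm}

\begin{proo}
Let $p_\xi$ $(\xi<\omega_1)$ be conditions and put
$u_\xi=\bigcup\dom(p_\xi)$. Passing to an uncountable subfamily, we
arrange that the $u_\xi$ form a $\Delta$-system with root $r$ and that
the partial colorings $p_\xi\rest[r]^2$ are all equal. The set
\[
  C=\bigcup\{F(\bar a):\bar a\text{ is a nonempty finite sequence from }r\}
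\]
is countable and the sets $u_\xi\setminus r$ are pairwise disjoint. So
there are $\xi\neq\eta$ such that $u_\xi\setminus r$ and
$u_\eta\setminus r$ both miss $C$. Then $q=p_\xi\cup p_\eta$ is a
function whose restrictions to $[u_\xi]^2$ and $[u_\eta]^2$ are $p_\xi$
and $p_\eta$. We show that it is a condition.

Suppose that $\langle a_0,\ldots,a_{m+1}\rangle$ is a bad comb of $q$.
It lies in $u_\xi\cup u_\eta$, but not in $u_\xi$ or in $u_\eta$ alone,
since $p_\xi$ and $p_\eta$ are conditions. Hence it has a point
$x\in u_\xi\setminus r$ and a point $y\in u_\eta\setminus r$. As
$\{x,y\}\notin\dom(q)$, (C2) gives $\{x,y\}=\{a_m,a_{m+1}\}$. For
$i<m$, the edge $\{a_i,x\}$ must be colored by $p_\xi$ and the edge
$\{a_i,y\}$ by $p_\eta$, so $a_i\in u_\xi\cap u_\eta=r$. Therefore
$a_m\in F(a_0,\ldots,a_{m-1})\subseteq C$. But $a_m$ is $x$ or $y$, and
neither belongs to $C$.
\end{proo}

\section{Omitting $I_m$}

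It remains to choose $F$ so that each copy of $I_m$ inside $\omega_m$
contains a bad comb.

\begin{lemm}\label{map}
Let $m<\omega$ and $|X|\leq\aleph_m$. There is a function $H$ from
$X^m$ to the countable subsets of $X$ such that, in any partial
coloring of $X$, every copy of $I_m$ contains an $m$-comb
$\langle a_0,\ldots,a_{m+1}\rangle$ with
$a_m\in H(a_0,\ldots,a_{m-1})$.
\end{lemm}

\begin{proo}
We use induction on $m$. For $m=0$ let $H$ send the empty sequence to
$X$; any two distinct points form a $0$-comb.

For $m\geq 1$, well order $X$ in type at most $\omega_m$. The set $X_a$
of predecessors of a point $a$ has size at most $\aleph_{m-1}$, so the
induction hypothesis gives a function $H_a$ on $(X_a)^{m-1}$. Put
$H(a,\bar b)=H_a(\bar b)$ when $\bar b\in(X_a)^{m-1}$, and
$H(a,\bar b)=\emptyset$ otherwise.

A copy of $I_m$ is a disjoint union of two copies $A$, $B$ of
$I_{m-1}$, with one color on all edges between them. Let $a_0$ be its
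largest point, say $a_0\in A$. Then $B\subseteq X_{a_0}$, so $B$
contains an $(m-1)$-comb $\langle a_1,\ldots,a_{m+1}\rangle$ with
\[
  a_m\in H_{a_0}(a_1,\ldots,a_{m-1})=H(a_0,\ldots,a_{m-1}).
\]
All edges from $a_0$ to $B$ have the same color, so
$\langle a_0,\ldots,a_{m+1}\rangle$ is an $m$-comb.
\end{proo}

\begin{theo}\label{omit}
There is a c.c.c.\ partial order which forces that
$I_m\notin\I(\aleph_m)$ for all $m$ with $1\leq m<\omega$.
\end{theo}

\begin{proo}
For each $m\geq 1$, let $F$ agree on $(\omega_m)^m$ with a function
given by Lemma~\ref{map} for $m$ and $X=\omega_m$. Different values of
$m$ concern sequences of different lengths, so these requirements do
not conflict. Let $F$ take the value $\emptyset$ elsewhere. By
Lemma~\ref{map}, no condition in $\PP_F$ has a copy of $I_m$ contained
in $\omega_m$.

Let $G$ be $\PP_F$-generic. Cardinals are preserved by Lemma~\ref{ccc},
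and $f=\bigcup G$ is a coloring of $\omega_\omega$ by
Lemma~\ref{dense}. A copy of $I_m$ in $f\rest[\omega_m]^2$, being
finite, would already be a copy in some $p\in G$. Hence there is none.
\end{proo}

\section{Inducing $I_m$}

The positive half takes place in ZFC and consists of two applications
of the pigeonhole principle.

\begin{lemm}\label{sum}
Let $\kappa$ be regular and uncountable. If $J\in\I(\kappa)$ and
$K\in\I(\kappa^+)$, then $J+K\in\I(\kappa^+)$.
\end{lemm}

\begin{proo}
Fix a coloring $f$ of $\kappa^+$. For each $\beta$ with
$\kappa\leq\beta<\kappa^+$ there is a color $n_\beta$ such that
$\{\alpha<\kappa:f(\{\alpha,\beta\})=n_\beta\}$ has size $\kappa$. This
set contains a copy $A_\beta$ of $J$. There are only $\kappa$
possibilities for $\langle n_\beta,A_\beta\rangle$, so one value
$\langle n,A\rangle$ is taken by $\kappa^+$ many $\beta$. Among these
$\beta$ there is a copy $B$ of $K$. The sets $A$ and $B$ are disjoint
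and every edge between them has color $n$, so $A\cup B$ is a copy of
$J+K$.
\end{proo}

\begin{theo}\label{induce}
$I_m\in\I(\aleph_{m+1})$ for every $m<\omega$.
\end{theo}

\begin{proo}
In a coloring, any two points form a copy of $I_0$. If $m\geq 1$ and
$I_{m-1}\in\I(\aleph_m)\subseteq\I(\aleph_{m+1})$, apply
Lemma~\ref{sum} with $\kappa=\aleph_m$ and $J=K=I_{m-1}$.
\end{proo}

Applying Theorem~\ref{induce} inside the extension given by
Theorem~\ref{omit}, we obtain the theorem of Gilchrist and Shelah.

\begin{theo}
Over any model of ZFC, some c.c.c.\ partial order forces that
$I_m\in\I(\aleph_{m+1})\setminus\I(\aleph_m)$ for all $m$ with
$1\leq m<\omega$. In particular, if ZFC is consistent, then so is ZFC
together with
\[
  \I(\aleph_1)\subsetneq\I(\aleph_2)\subsetneq\I(\aleph_3)
  \subsetneq\cdots\subsetneq\I(\aleph_\omega).
\]
\end{theo}

\medskip
To color $\omega_m$ one has to meet only $\aleph_m$ of the dense sets
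of Lemma~\ref{dense}. So $\mathrm{MA}_{\aleph_m}$ implies
$I_m\notin\I(\aleph_m)$, and the displayed chain follows from
$\mathrm{MA}+2^{\aleph_0}>\aleph_\omega$. A large continuum alone does
not suffice, since $2^{\aleph_0}>\aleph_\omega$ is consistent with
$\I(\aleph_2)=\I(\aleph_\omega)$ by \cite{GS2}.

\end{document}
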